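# Asymptotically exact tunneling rates in the mushroom billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the regular-to-chaotic tunneling rate which Bäcker *et al.* obtained for the mushroom billiard from a random wave model is asymptotically exact. For closed billiards, Fermi's golden rule with the true eigenstates reproduces it, with a relative error that vanishes as a power of the wave number $k$. For an infinitely long foot, it governs the decay up to times $\exp(k^{1/200})$. With a very weak absorber in the foot, a regular level that is not almost degenerate decays exponentially at this rate for all times. Unlike earlier derivations, ours uses no statistical hypothesis and no average over parameters, and it applies to each quantized torus away from the border of the regular region.

---

In a system with a mixed phase space, a wave started on an invariant torus slowly leaks into the chaotic sea. The rate of this dynamical tunneling [1] controls level splittings and resonance lifetimes [2,3]. Predictions usually combine the golden rule with a statistical model of the chaotic states. They can be tested numerically, but their error is not controlled.

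The mushroom billiard [4] is the natural test case because its phase space is sharply divided. Barnett and Betcke [5] modeled the rate by the weight of the regular state inside the critical caustic. Bäcker *et al.* [6,7] combined a fictitious integrable system with random waves adapted to the reentrant corner. For hat radius 1 and foot width $a$ they found

$$
\gamma_{mn}=\frac8\pi\sum_{s\ge1}{}'\;\frac{J_{m+2s/3}(j_{mn}a)^2}{J_{m-1}(j_{mn})^2},\tag{1}
$$

where $j_{mn}$ is the $n$th zero of $J_m$ and the prime omits multiples of 3. Their numerical rates typically agree with Eq. (1) within a factor of 2. On the rigorous side, Gomes [8] constructed regular quasimodes with errors $O(k^{-\infty})$ and proved Percival's conjecture for almost every foot height in $(0,2]$. That accuracy does not resolve an exponentially small rate.

Two obstacles stand in the way of a proof. The random wave hypothesis is unproved. Moreover, marginally unstable periodic orbits and the border of the regular region trap rays for arbitrarily long times [9], and the resulting narrow resonances could change the rate at individual energies. Polynomial resolvent bounds under strong trapping hold for most frequencies [10], whereas a regular state probes one prescribed frequency.

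Here we show that trapped rays cannot refocus an appreciable wave onto the corner, at any frequency. This gives, to our knowledge, the first proof of Eq. (1).

We use the desymmetrized billiard with $\hbar=2M=1$. Its hat is $\{x,y>0,\ r<1\}$ and its foot is $\{0<x<a,\ -l<y\le0\}$, with $0<a<1$ and $0<l\le\infty$. Let $H_l=-\Delta$ with Dirichlet conditions, and $H=H_\infty$. The eigenstates of the hat,

$$
\psi=N_{mn}J_m(kr)\sin m\varphi,\qquad k=j_{mn},\quad E=k^2,
$$

with $m$ even and $N_{mn}=\sqrt{8/\pi}/J_{m-1}(k)$, are continued by zero into the foot. Fix $a'\in(a,1)$ and call $\psi$ *regular* if $m/k\ge a'$. For fixed $n$ this holds for all large $m$. Throughout, $k$ is large, $K=k^{1/200}$, $\gamma=\gamma_{mn}$, and the constants $c,C>0$ depend only on $a$ and $a'$.

For $l<\infty$ let $(E_j,\psi_j)$ be the exact eigenpairs of $H_l$. We insert them into the matrix element of Ref. [6],

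$$
v_j=-\int_0^a\psi_j(x,0)\,\partial_y\psi(x,0^+)\,dx .
$$

**Theorem 1.** *Every regular state has the following properties.*

*(i) If $l<\infty$ and $\max(e^{-K},k^{1.01}/l)\le\epsilon\le k^{3/2}$, then*

$$
\sum_j|v_j|^2\frac{2\epsilon}{(E_j-E)^2+\epsilon^2}=\gamma\,[1+O(k^{-1/400})].\tag{2}
$$

*(ii) If $k^{-3/2}\le t\le e^K$, then*

$$
1-|\langle\psi,e^{-itH}\psi\rangle|^2=\gamma t\,[1+O(k^{-1/400})].\tag{3}
$$

To reach the exponentially long lifetime itself, we add a weak absorber.

**Theorem 2.** *Let $\psi$ be regular and $e^{-K}\le\epsilon\le k^{-6}$. Suppose that either*

*(a) $W=1-|\psi\rangle\langle\psi|$, or*

*(b) $W$ is the indicator function of the foot, and no other level of the hat lies within $e^{-K}$ of $E$.*

*Then $H-i\epsilon W$ has an eigenvalue $z=E+O(\gamma)$ with*

$$
-2\,\mathrm{Im}\,z=\gamma\,[1+O(k^{-1/400})],
$$

*and $\|e^{-it(H-i\epsilon W)}\psi-e^{-izt}\psi\|\le e^{-ck}$ for all $t\ge0$.*

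We derive both theorems from one statement about the corner. Introduce polar coordinates $x=a+\rho\cos\vartheta$, $y=\rho\sin\vartheta$, and put $\nu_s=2s/3$. A *corner source* is a real function $f$ on the opening $0<x<a$ with

$$
|f(a-\rho)|\le Ck\,e^{-ck\rho}.\tag{4}
$$

Write $\langle f,u\rangle=\int_0^af(x)u(x,0)\,dx$. Let $u_{\rm w}$ be the outgoing solution of $(-\Delta-k^2)u_{\rm w}=f\delta(y)$ in the infinite Dirichlet wedge $0<\vartheta<3\pi/2$.

**Proposition.** *Let $k$ be any large real number, $0<\epsilon\le k^{-6}$, and $f,\tilde f$ corner sources. Let $u\in H_0^1$ solve*

$$
(H-k^2-i\epsilon1_{\rm foot})u=f\delta(y)+q,
$$

*with $q$ supported in the hat. If*

$$
\epsilon\|u\|_{\rm foot}^2\le1,\qquad\|q\|\le Ck^{-3},\qquad\|u\|\le e^{CK},
$$

*then $\langle\tilde f,u-u_{\rm w}\rangle=O(k^{-1/400})$.*

The last hypothesis allows a very large resonant field in the hat. We will show that, outside a small set of directions, almost nothing arrives at the corner and only a bounded flux leaves it. Analyticity then controls the exceptional directions.

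We call a quantity *tame* if it is $O(e^{CK})$ and *negligible* if it is $O(\exp(-ck^{1/20}))$. Tame multiples of negligible terms are negligible and will be dropped. By its equation, $u$ is tame in $H^1$. We set

$$
\mu=k^{-1/100},\qquad\tau=\lceil\mu^{-3}\rceil,\qquad\sigma=\mu^{30}.
$$

Two standard estimates are used repeatedly. The first is

$$
xJ_\nu'(x)/J_\nu(x)\ge\sqrt{\nu^2-x^2},\qquad0<x\le\nu .\tag{5}
$$

Indeed, the left side $w$ obeys $xw'=\nu^2-x^2-w^2$ and starts above the decreasing right side, so it cannot cross it.

The second is nonstationary phase. A *bump of scale $w$* is supported in an interval of length $O(w)$ and has $p$th derivatives bounded by a tame multiple of $C^pp!^2w^{-p}$. All cutoffs are chosen with such bounds. Let $A$ be a bump and $S$ a real phase, with $S'$ analytic and $|S'|\ge\Lambda$ within complex distance $w$ of the support. Integrating by parts about $c\sqrt{\Lambda w}$ times gives

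$$
\Big|\int Ae^{iS}\Big|\le e^{CK}\exp(-c\sqrt{\Lambda w}).\tag{6}
$$

We describe waves by their data $g=u$ and $d=\partial_yu$ on the line $y=0$. *Upper data* are limits from above. *Lower data* are limits from below, continued by odd reflection in the vertical walls. With $\hat g(\xi)=\int ge^{-i\xi x}dx$ and $\kappa=\sqrt{k^2-\xi^2}$, the upgoing and downgoing amplitudes are

$$
p_\pm(\varphi)=\tfrac12(\kappa\hat g\mp i\hat d)\big|_{\xi=k\cos\varphi},\qquad0<\varphi<\pi .
$$

For a test function $\omega$ put $T_\alpha\omega(x)=\int\omega(\varphi)\sin^\alpha\!\varphi\,e^{ikx\cos\varphi}d\varphi$. Then

$$
(\omega,p_\pm):=\int\bar\omega\,p_\pm\,d\varphi=\tfrac12\int\big(k\,\overline{T_1\omega}\,g\mp i\,\overline{T_0\omega}\,d\big)dx .\tag{7}
$$

We say that $\omega$ *sees only* an interval $I$ if, outside $I$, the functions $T_\alpha\omega$ for $\alpha=0,\frac12,1$ and their first derivatives are bounded by a negligible multiple of $(1+|x|)^{-2}$. All our data are tame in $H^{1/2}\times H^{-1/2}$ on unit intervals. For such $\omega$, Eq. (7) therefore depends only on the data near $I$.

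**Lemma 1.** *Let $\|\omega\|\le C$ and $\sin\varphi\ge\mu/4$ on the support of $\omega$. If $\omega$ sees only an interval shorter than $2a$, the lower data of $u$ satisfy $(\omega,p_-)=O(1)$ and $(\omega,p_+)=O(1/k)$.*

*Proof.* In the foot,

$$
u=\sum_{p\in\mathbb Z}g_pe^{i\xi_px-i\kappa_p^\epsilon y},\qquad\xi_p=p\pi/a,\quad\kappa_p^\epsilon=\sqrt{k^2+i\epsilon-\xi_p^2},
$$

and $a\sum\mathrm{Re}\,\kappa_p^\epsilon\,|g_p|^2=\epsilon\|u\|^2_{\rm foot}\le1$. For propagating modes write $\xi_p=k\cos\varphi_p$ and $\kappa_p=k\sin\varphi_p\le\mathrm{Re}\,\kappa_p^\epsilon$. Then

$$
(\omega,p_\pm)=\pi\sum_p\overline{\omega(\varphi_p)}\,g_p\,(1\mp\kappa_p^\epsilon/\kappa_p).
$$

Parseval's identity for $T_{1/2}\omega$ on an interval of length $2a$ gives $\sum|\omega(\varphi_p)|^2/\kappa_p=(a/\pi)\|\omega\|^2$, up to a negligible term. Now apply the Cauchy–Schwarz inequality and $|1-\kappa_p^\epsilon/\kappa_p|\le\epsilon/\kappa_p^2$. ∎

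For the wedge we use the coercivity argument known for screens [11].

**Lemma 2.** *The function $u_{\rm w}$ is locally tame. Its upper data have $p_-=0$ and $\|p_+\|\le C$. Its lower data have $p_+=0$ and $\|p_-\|\le C$. Moreover, $|\langle f,u_{\rm w}\rangle|\le C$ and*

$$
2\,\mathrm{Im}\langle f,u_{\rm w}\rangle=\Gamma(k):=\sum_s{}'F_s^2,\qquad F_s=\int_0^af(a-\rho)J_{\nu_s}(k\rho)\,d\rho .\tag{8}
$$

*Proof.* At energy $k^2+i\epsilon'$ the decaying solution has $\hat d=i\kappa\hat g$ above and $\hat d=-i\kappa\hat g_{\rm odd}$ below. Here $\kappa$ lies in the first quadrant and $g_{\rm odd}$ is the odd continuation about $x=a$. Green's identity gives

$$
\int f\bar g\,dx=-\frac i{2\pi}\int\kappa\,\big(|\hat g|^2+\tfrac12|\hat g_{\rm odd}|^2\big)d\xi .
$$

By Eq. (4), $|\hat f|\le C$ and $\|f\|^2\le Ck$, so $\int|\hat f|^2/|\kappa|\,d\xi\le C$. Cauchy–Schwarz then bounds $\int|\kappa|(|\hat g|^2+|\hat g_{\rm odd}|^2)d\xi$ uniformly in $k$ and $\epsilon'$. This bound allows the limit $\epsilon'\to0$ along a subsequence and gives all the stated estimates.

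The wedge eigenfunctions $(4/3\pi)^{1/2}J_{\nu_s}(k\rho)\sin\nu_s\vartheta$ are complete with measure $k\,dk$. Hence $\mathrm{Im}\langle f,u_{\rm w}\rangle=\frac23\sum_s\sin^2(\pi\nu_s)F_s^2$, which is Eq. (8). ∎

Splitting the integral at $k\rho=\nu_s/2$ and using $|J_\nu(x)|\le\min\{1,(ex/2\nu)^\nu\}$ also gives

$$
|F_s|\le Ce^{-cs}.\tag{9}
$$

We turn to the rays, unfolding the hat to the full disc. A chord with direction $\varphi$ and angular momentum $kL$ meets $y=0$ at $x=L/\sin\varphi$. It crosses the opening if $e(\varphi,L)=a|\sin\varphi|-|L|$ is positive. Reflection acts by $\mathcal T(\varphi,L)=(\varphi+2\arccos L,\,L)$. For the ray through the corner put $e_j=e(\mathcal T^j(\varphi,a\sin\varphi))$, so that $e_0=0$.

**Lemma 3.** *There is a set $G\subset(0,\pi)$, with complement of measure $O(\mu)$, on which:*

- *$\sin\varphi\ge\mu/2$;*
- *$|e_j|\ge c\mu^{24}$ for $1\le|j|\le\tau$;*
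- *$e_j>0$ for some $j\in[1,\tau]$ and for some $j\in[-\tau,-1]$.*

*Proof.* First discard the directions with $|\sin2\varphi|<\mu$. On the rest, $\chi=\arccos(a\sin\varphi)$ satisfies $|\chi'|\ge c\mu$ and

$$
\chi''=a(1-a^2)\sin\varphi\,(1-a^2\sin^2\varphi)^{-3/2}\ge c\mu .
$$

We have $e_j=a(|\sin(\varphi+2j\chi)|-\sin\varphi)$ and

$$
\sin^2(\varphi+2j\chi)-\sin^2\varphi=\sin(2j\chi)\sin(2j\chi+2\varphi).
$$

Discard the directions where a factor on the right is below $\mu^{12}$ in modulus. Each phase approaches $O(|j|)$ multiples of $\pi$ and has second derivative at least $c|j|\mu$ in modulus. The discarded measure is therefore at most $C\sum_{j\le\tau}j\,(\mu^{11}/j)^{1/2}=O(\mu)$.

Finally, $e_j>0$ when $\varphi+2j\chi$ lies, modulo $\pi$, in an arc of length $|2\varphi-\pi|\ge\mu$. Dirichlet's theorem gives a reduced fraction $P/Q$ with $Q\le\tau$ and $|2\chi/\pi-P/Q|\le1/(Q\tau)$. The points $2j\chi$ with $1\le j\le Q$ meet every arc longer than $3\pi/Q$, and so do their negatives. The last property can thus fail only if $Q\le3\pi/\mu$. This confines $\chi$ to a set of measure $O(1/\mu\tau)=O(\mu^2)$, and $\varphi$ to a set of measure $O(\mu)$. ∎

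Let $\phi_\sigma(\varphi)=\sigma^{-1}\phi(\varphi/\sigma)$, where $\phi\ge0$ is an even bump on $[-1,1]$ with integral 1. We probe the corner with

$$
\omega=(\zeta*\phi_\sigma)\,e^{-ika\cos\varphi},\qquad\zeta\in L^2(G),\quad\|\zeta\|\le1 .\tag{10}
$$

Cut $\zeta$ into pieces on intervals of length $\sigma$ and apply Eq. (6) with $\Lambda w\ge ck^{1/2}\mu\sigma=ck^{0.19}$. This shows that $\omega$ sees only $|x-a|\le k^{-1/2}/8$.

**Lemma 4.** *For every $\omega$ of the form (10), the upper data of $u$ satisfy $(\omega,p_+)=O(1)$ and $(\omega,p_-)=O(1/k)$.*

*Proof.* We use a scattering description of the hat, similar to that of Ref. [3]. Continue $u$ and $q$ oddly in $x$ and $y$. For $y>0$ write $u=u_1+u_2+u_3$, where

- $u_1=(2\pi)^{-1}\int\hat g\,e^{i\xi x+i\kappa y}d\xi$ is radiated by the opening,
- $u_2$ is the free outgoing wave with source $q$,
- $u_3=\sum_mi^mA_mJ_m(kr)e^{im\varphi}$ is the remainder, which is regular in the disc and odd in $y$.

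At $r=1$,

$$
u_1+u_2=\tfrac12\sum_mi^m(\Phi_m+\Phi_m')H_m^{(1)}(k)\,e^{im\varphi}.
$$

Here $\Phi_m$ and $\Phi_m'$ are the Fourier coefficients of $\Phi=k\sin\varphi\,\hat g(k\cos\varphi)$ and of a function $\Phi'=O(\|q\|)$. The Dirichlet condition reads

$$
A_m=U_m(A_m+\Phi_m+\Phi_m'),\qquad U_m=-H_m^{(1)}(k)/H_m^{(2)}(k).\tag{11}
$$

Let $U$ be the unitary Fourier multiplier $U_m$ and put $b=(1+a)/2$. Debye's expansion [12] gives $U_\nu=e^{i\Xi(\nu)}$, with $\Xi$ analytic and

$$
\Xi'(\nu)=-2\arccos(\nu/k)+O(1/k)
$$

for $\nu/k$ in a complex neighborhood of $[-b,b]$.

The coefficients $A_m$ with $|m|\le bk$ are tame, because $\int_0^1J_m(kr)^2r\,dr\ge c/k$. By Eq. (5) the other terms of $u_3$ are negligible for $r\le(a+b)/2$. Define the odd functions

$$
A^{\rm in}=\sum_{|m|\le bk}A_me^{im\varphi},\qquad A^{\rm out}=A^{\rm in}+\Phi .
$$

The truncated $u_3$ has $g=0$ and $\hat d=2iA^{\rm in}$, and $\|u_2\|_{H^2(r<1)}\le Ck^2\|q\|$. For test functions of bounded norm that see only $|x|\le(3a+b)/4$, the upper data therefore satisfy

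$$
(\cdot,p_+)=(\cdot,A^{\rm out})+O(1/k),\qquad(\cdot,p_-)=-(\cdot,A^{\rm in})+O(1/k).\tag{12}
$$

Now cut $\zeta$ into $O(1/\sigma)$ pieces $\zeta_i$ on disjoint intervals of length $\sigma$. Let $\omega_i$ be the corresponding functions (10). Choose $\varphi_i\in G$ in each interval that meets $G$, and put $z_i=(\varphi_i,a\sin\varphi_i)$.

By Eq. (6) with $\Lambda w=k\sigma^2$, the Fourier coefficients of $\omega_i$ are negligible unless $|m/k-a\sin\varphi_i|\le C\sigma$. On this range $U^j$ has the kernel

$$
\frac1{2\pi}\sum_m\chi_i(m)\,e^{ij\Xi(m)+im(\varphi-\varphi')},
$$

with a cutoff $\chi_i$ of scale $k\sigma$. Poisson summation and Eq. (6) make this kernel negligible unless

$$
\varphi-\varphi'=2j\arccos(a\sin\varphi_i)+O(|j|\sigma)\pmod{2\pi}.
$$

For $|j|\le\tau$, the packet $U^j\omega_i$ is thus localized within $C\mu^{27}$ of $\mathcal T^jz_i$, both in $\varphi$ and in $L=m/k$. We may replace it by its truncated Fourier series times a cutoff of scale $\mu^{27}$.

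Then $T_\alpha U^j\omega_i$ is a sum of integrals with phase derivative $k(L-x\sin\varphi)$. Since $\mu^{27}\ll\mu^{24}$, Lemma 3 and Eq. (6) leave two alternatives for $1\le|j|\le\tau$.

- If $e_j<0$, then $T_1U^j\omega_i$ is negligible on $[-a,a]$. Hence $(U^j\omega_i,\Phi)$ is negligible, and $A^{\rm in}$ and $A^{\rm out}$ are interchangeable against this packet.
- If $e_j>0$, then $|\sin\varphi|\ge\mu/4$ on the support of the packet. We reflect it oddly into $(0,\pi)$ if necessary, which preserves its pairing with odd functions. It then sees only $|x|\le a-\mu^{25}$.

Let $j_i^+>0$ and $j_i^-<0$ be the indices closest to zero with $e_j>0$, and put $\eta_\pm=\sum_iU^{j_i^\pm}\omega_i$. Iterating Eq. (11) and using the first alternative gives

$$
(\omega,A^{\rm out})=(\eta_+,A^{\rm in})+O(1/k),\qquad(\omega,A^{\rm in})=(\eta_-,A^{\rm out})+O(1/k).\tag{13}
$$

Here $\Phi'$ contributes $O(k^{-3})$ in each of $O(\tau/\sigma)$ steps.

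To bound $\eta_\pm$, group the pieces by their exit index. Two pieces with different exit indices have inner product $(\omega_i,U^j\omega_{i'})$ with $1\le|j|\le\tau$. This is negligible, since one factor is localized at $e=0$ and the other at $|e|\ge c\mu^{24}$. Each group has squared norm at most the sum of its $\|\zeta_i\|^2$. Hence $\|\eta_\pm\|\le C$, also after the reflections.

Where $\eta_\pm$ see the line, the source $f$ is negligible, so upper and lower data agree. Lemma 1 and Eq. (12) give $(\eta_+,A^{\rm in})=O(1)$ and $(\eta_-,A^{\rm out})=O(1/k)$. Equations (12) and (13) complete the proof. ∎

Nothing has been said about the directions outside $G$. We handle them with an outer function that suppresses a given set, a classical device of Hardy space theory [13]. In the next lemma the unit circle has measure 1, and $Z^\vee(w)=Z(\bar w)$.

**Lemma 5.** *Let $Z=\sum_{s\ge1}Z_sw^s$ be a polynomial. Let $B=\bar B$ be a subset of the unit circle of measure $\beta$, and let $1\le Y\le1/\beta$. Suppose that*

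$$
\|Z\|_{L^2}\le e^Y,\qquad\|Z\|_{L^2(B^c)}\le1,\qquad\|Z+Z^\vee\|_{L^2(B^c)}\le\eta .
$$

*Then $|Z_s|\le C_\theta\,(\eta+\sqrt{Y\beta})\,\theta^{-s}$ for every $\theta\in(0,1)$.*

*Proof.* Let $\Theta$ be the outer function with modulus $e^{-Y}$ on $B$, modulus 1 elsewhere, and $\Theta(0)=e^{-Y\beta}$. Then

$$
\|1-\Theta\|^2\le2-2\Theta(0)\le2Y\beta .
$$

Put $X=\Theta Z$. Since $X^\vee$ has only negative frequencies, $|X_s|\le\|X+X^\vee\|_{L^1}$. The set $B$ contributes at most $2\sqrt\beta$ to this norm. On $B^c$ we write

$$
X+X^\vee=\Theta^\vee(Z+Z^\vee)+(\Theta-\Theta^\vee)Z,
$$

which contributes at most $\eta+2\sqrt{2Y\beta}$. Summing the Taylor series bounds $X$ on $|w|=\theta$. There $|\Theta|\ge\exp[-2Y\beta/(1-\theta)]$, so Cauchy's estimate for $Z=X/\Theta$ gives the claim. ∎

We can now prove the Proposition. Let $\rho_0=\frac12\min(a,1-a)$. In the sector $\rho<\rho_0$ the sources $q+i\epsilon u1_{\rm foot}$ have norm $O(k^{-3})$. We remove them with a solution $u_q$ of the Dirichlet problem in a sector of radius $\rho_1\in[\rho_0,2\rho_0]$.

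Only $O(k^2)$ eigenvalues of that sector are relevant, and they scale as $\rho_1^{-2}$. We can therefore choose $\rho_1$ so that $k^2$ is at distance at least $c$ from the spectrum. Then $u_q$, $\nabla u_q$ and $\Delta u_q$ have norms $O(k^{-3})$, $O(k^{-2})$ and $O(k^{-1})$. By Green's identity and the trace inequality, $u_q$ contributes $O(1/k)$ to Eq. (7) for the test functions (10), and also to $\langle\tilde f,\cdot\rangle$.

The remainder solves the homogeneous equation in $\rho<\rho_0$, so

$$
v=u-u_{\rm w}-u_q=\sum_{s\ge1}b_sJ_{\nu_s}(k\rho)\sin\nu_s\vartheta .
$$

As for $u_3$, the coefficients with $\nu_s\le\sqrt k$ are tame. By Eq. (5) the other terms are negligible for $k\rho\le\sqrt k/4$, so we drop them. Following Sommerfeld's treatment of the wedge [14], we collect the coefficients in the $3\pi$-periodic functions

$$
h(\varphi)=\sum_{\nu_s\le\sqrt k}b_s\,\hat\phi(\sigma\nu_s)\,e^{i\nu_s(\varphi-\pi/2)},
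$$

$$
h_{\rm out}(\varphi)=h(\varphi)-h(-\varphi),\qquad h_{\rm in}(\varphi)=h(\pi-\varphi)-h(\pi+\varphi).
$$

The factor $\hat\phi$ accounts for the smoothing in Eq. (10).

On the opening, $g=\sum b_s\sin(\pi\nu_s)J_{\nu_s}$ and $d=-\sum b_s\nu_s\cos(\pi\nu_s)J_{\nu_s}/\rho$. On the horizontal wall, $g=0$ and $d=\sum b_s\nu_sJ_{\nu_s}/\rho$. Their transforms follow from [12]

$$
k\sin\varphi\int_0^\infty J_\nu(k\rho)e^{ik\rho\cos\varphi}d\rho=\nu\int_0^\infty J_\nu(k\rho)e^{ik\rho\cos\varphi}\frac{d\rho}\rho=e^{i\nu(\pi/2-\varphi)} .
$$

We omit the common factor $e^{-ika\cos\varphi}$. The opening contributes $\frac i2h(-\varphi)$ to the smoothed $p_+$ and $-\frac i2h(2\pi-\varphi)$ to $p_-$. The wall contributes $\mp\frac i2h(\varphi)$ to $p_\pm$. For the lower data, the wall is replaced by the negative of the opening's contribution at $\pi-\varphi$. Altogether,

$$
\begin{aligned}
\text{upper data:}&\quad p_+=-\tfrac i2h_{\rm out}(\varphi),&p_-&=\tfrac i2h_{\rm in}(\pi-\varphi),\\
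\text{lower data:}&\quad p_+=\tfrac i2h_{\rm in}(\pi+\varphi),&p_-&=\tfrac i2h_{\rm out}(\pi+\varphi).
\end{aligned}
$$

Apply Lemmas 1, 2 and 4 and take the supremum over $\zeta$. This gives $h_{\rm out}=O(1)$ in $L^2$ on $G\cup(\pi+G)$, and $h_{\rm in}=O(1/k)$ in $L^2$ on $(\pi-G)\cup(\pi+G)$. Both functions are odd. These bounds therefore hold on the full period $(-\pi,2\pi)$, apart from a set of measure $O(\mu)$.

Now consider

$$
Z(\varphi)=h(\varphi)-h(\varphi+2\pi)=h_{\rm out}(\varphi)+h_{\rm in}(\pi+\varphi).
$$

It is a tame polynomial in $w=e^{2i\varphi/3}$ without constant term, with $|Z_s|=2|b_s\hat\phi(\sigma\nu_s)\sin\pi\nu_s|$. Moreover,

$$
Z(\varphi)+Z(-\varphi)=h_{\rm in}(\pi+\varphi)+h_{\rm in}(\pi-\varphi).
$$

Lemma 5 applies to $Z/C$ with $Y=CK$, $\beta=O(\mu)$ and $\eta=O(1/k)$. Since $\sqrt{K\mu}=k^{-1/400}$, and $\hat\phi\ge1/2$ on $[0,1]$, we obtain

$$
|b_s\sin\pi\nu_s|\le C_\theta\,k^{-1/400}\,\theta^{-s},\qquad\nu_s\le1/\sigma .
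$$

Up to $O(1/k)$ we have $\langle\tilde f,u-u_{\rm w}\rangle=\sum_{\nu_s\le\sqrt k}b_s\sin(\pi\nu_s)\tilde F_s$, with $\tilde F_s$ defined as in Eq. (8). By Eq. (9) the terms with $\nu_s>1/\sigma$ are negligible. The others sum to $O(k^{-1/400})$ if $\theta$ is close enough to 1. This proves the Proposition.

We return to a regular state and prove Theorem 1. Put

$$
f_0(x)=\partial_y\psi(x,0^+)=N_{mn}\,mJ_m(kx)/x,\qquad f=f_0/\sqrt\gamma .
$$

Then $(H_l-E)\psi=-\sqrt\gamma f\delta(y)$. As in Ref. [6], the convolution formula

$$
\int_0^amJ_m(kx)J_\nu(k(a-x))\,\frac{dx}x=J_{m+\nu}(ka)
$$

identifies Eq. (8) with Eq. (1), so $\Gamma(k)=1$.

By Eq. (5), $|f_0(a-\rho)|\le|f_0(a)|e^{-ck\rho}$ and $|f_0(a)|\le e^{-ck}$. Hence $\gamma\le e^{-ck}$. Debye's expansion gives $J_{m+2/3}(ka)\ge cJ_m(ka)$, so $\gamma\ge cf_0(a)^2/k^2$. Thus $f$ is a corner source, for every wave number $k'\in[k/2,2k]$. Differentiating Eq. (8) and using Eq. (9) gives $|\Gamma(k')-1|\le C|k'-k|/k$.

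Define the spectral measure $\mathfrak m$ of the source by

$$
M(z)=\langle f,(H-z)^{-1}f\delta(y)\rangle=\int\frac{d\mathfrak m(\lambda)}{\lambda-z}.
$$

Take $z=k'^2+i\epsilon_0$ with $\epsilon_0=e^{-2K}$, and $u=(H-z)^{-1}f\delta(y)$. Then $\epsilon_0\|u\|^2=\mathrm{Im}\,M(z)$. With $\mathcal N^2=1+\mathrm{Im}\,M(z)$, the function $u/\mathcal N$ satisfies the Proposition, with source $f/\mathcal N$ and $q=i\epsilon_0u1_{\rm hat}/\mathcal N$. Therefore

$$
|2\,\mathrm{Im}\,M(z)-\Gamma(k')|\le Ck^{-1/400}\mathcal N .
$$

This inequality forces $\mathcal N\le C$. Consequently $D(\lambda)=2\,\mathrm{Im}\,M(\lambda+i\epsilon_0)$ obeys

$$
D(\lambda)=1+O\big(k^{-1/400}+|\lambda-E|/k^2\big),\qquad|\lambda-E|\le k^2/2 .
$$

The trace inequality gives $\int d\mathfrak m/(\lambda+k^2)=M(-k^2)\le C$. Hence $\int D(\lambda)\,[(\lambda-E)^2+k^4]^{-1}d\lambda\le Ck^{-2}$, which controls the tails. For any probability density $\mathcal K(x)\le Cw/(x^2+w^2)$ with $0<w\le k^{3/2}$, we conclude that

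$$
\int\mathcal K(\lambda-E)D(\lambda)\,d\lambda=1+O(k^{-1/400}).\tag{14}
$$

The Poisson kernel of width $\epsilon-\epsilon_0$ gives $2\,\mathrm{Im}\,M(E+i\epsilon)=1+O(k^{-1/400})$ for $e^{-K}\le\epsilon\le k^{3/2}$.

The left side of Eq. (2) is $2\gamma\,\mathrm{Im}\,M_l(E+i\epsilon)$, where $M_l$ is defined with $H_l$. Every foot mode of $(H-E-i\epsilon)^{-1}f\delta(y)$ decays at least as $e^{-\epsilon|y|/3k}$. Cutting this function off between $y=-l/2$ and $y=-l$ gives

$$
|M_l-M|\le e^{CK}e^{-c\epsilon l/k}\le e^{-ck^{1/100}} .
$$

This proves (i).

For (ii), put $\mathcal A=e^{iEt}\langle\psi,e^{-itH}\psi\rangle$. The spectral measure of $\psi$, multiplied by $(\lambda-E)^2$, equals $\gamma\mathfrak m$. Therefore

$$
1-|\mathcal A|^2=\gamma\int\mathcal F_t(\lambda-E)\,d\mathfrak m(\lambda)-|1-\mathcal A|^2,
$$

where

$$
\mathcal F_t(x)=\frac{4\sin^2(xt/2)}{x^2}=\int_{-t}^t(t-|s|)e^{isx}ds .
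$$

Poisson smoothing of width $\epsilon_0$ inserts a factor $e^{-\epsilon_0|s|}$ into the last integral. Two integrations by parts show that this changes $\mathcal F_t$ by at most $C\epsilon_0t/(x^2+t^{-2})$. It thus changes the $\mathfrak m$-integral by at most $C\epsilon_0t^2\,\mathrm{Im}\,M(E+i/t)\le Cte^{-K}$. By Eq. (14) with $\mathcal K=\mathcal F_t/2\pi t$, that integral equals $t[1+O(k^{-1/400})]$.

Finally, $\langle\psi,(H-E)\psi\rangle=0$, so

$$
|1-\mathcal A|\le\gamma\int\min\Big(\frac{t^2}2,\frac{2t}{|\lambda-E|}\Big)d\mathfrak m\le C\gamma\,(t^2k^2+t).
$$

Its square is exponentially small compared with $\gamma t$. This proves (ii).

For Theorem 2 we use Feshbach's reduction [15]. Denote the norms of $H_0^1$ and its dual by $\|\cdot\|_{\pm1}$. Suppose that $u\perp\psi$ and $(H-i\epsilon W-E)u=F$ modulo multiples of $\psi$. We claim that

$$
\|u\|_1\le e^{CK}\|F\|_{-1}.\tag{15}
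$$

Pairing the equation with $u$ gives

$$
\epsilon\langle u,Wu\rangle\le\|F\|_{-1}\|u\|_1,\qquad\|u\|_1\le Ck\|u\|+C\|F\|_{-1}.
$$

This settles case (a).

In case (b), solve $(-\Delta-E)u^*=u$ in the hat, with Dirichlet conditions and $u^*\perp\psi$. The gap and the convexity of the hat give $\|u^*\|_{H^2}\le Ck^2e^K\|u\|_{\rm hat}$. Continue $u^*$ by zero and pair it with the equation for $u$:

$$
\|u\|_{\rm hat}^2=\langle u^*,F\rangle+\int_0^a\overline{\partial_yu^*}\,g\,dx .
$$

Since $\|g\|^2\le2\|u\|_{\rm foot}\|u\|_1$, it follows that $\|u\|_1\le e^{CK}(\|F\|_{-1}+\|u\|_{\rm foot})$. The bound on $\epsilon\langle u,Wu\rangle$ now gives Eq. (15).

By complex conjugation the adjoint obeys the same estimate, so the problem on $\psi^\perp$ is uniquely solvable. A Neumann series extends this from $E$ to all $|z-E|\le\sqrt\gamma$. Let $u(z)$ be the solution for $F=f\delta(y)$, and put $\Sigma(z)=\langle f,u(z)\rangle$. Both are tame, as are their $z$-derivatives. Pairing with $\psi$ determines the missing multiple:

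$$
(H-i\epsilon W-z)u=f\delta(y)-\sqrt\gamma\,\Sigma(z)\,\psi .
$$

Thus $\psi+\sqrt\gamma\,u(z)$ is an eigenfunction if $z=E-\gamma\Sigma(z)$. The right side is a contraction of the disc $|z-E|\le\sqrt\gamma$. Its fixed point is $z=E-\gamma\Sigma(E)+O(\gamma^2e^{CK})$.

Now apply the Proposition to $u(E)/\mathcal N$, with

$$
\mathcal N^2=1+\epsilon\langle u,Wu\rangle=1+\mathrm{Im}\,\Sigma(E).
$$

The source $\mathcal Nq$ is the exponentially small term $-\sqrt\gamma\,\Sigma\psi$, plus $i\epsilon u1_{\rm hat}$ in case (a). As before, $\mathcal N\le C$, so $\Sigma(E)=O(1)$ and $2\,\mathrm{Im}\,\Sigma(E)=1+O(k^{-1/400})$. The evolution is contractive, and the eigenfunction differs from $\psi$ by $O(\sqrt\gamma\,e^{CK})$. This gives the estimate for all times and proves Theorem 2.

The proof also shows why the random wave model succeeds. Its average is the spectral density (8) of the wedge, and waves returning to the corner do not change this density at leading order. In this respect the result is related to local Weyl laws at points to which few geodesics return [16], but it holds at a far finer energy resolution. By Eq. (5), the weight of $\psi$ in $r<a$ used in Ref. [5] is at most $C\gamma/k$. It therefore misses the rate by a factor that grows with $k$.

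Several limitations remain. The exponents are not optimized, and the error bounds say nothing quantitative about the experimental range $k<54$ of Ref. [6]. Tori approaching the border $m/k=a$ are not covered, nor is the average over individual avoided crossings that was measured there. We expect the gap condition in Theorem 2(b) to hold for all but finitely many regular states, but we have not proved this. Theorem 1 and Theorem 2(a) do not need it. Beyond the times in Eq. (3), our argument requires the absorber.

In summary, Eq. (1) is the asymptotically exact golden rule rate of every regular state away from the border of the regular region. The proof needs an explicit wedge solution and the escape of most rays emitted by the corner, but no information on the statistics of chaotic eigenstates. The same method may apply to other billiards in which tunneling is mediated by a corner.

---

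[1] M. J. Davis and E. J. Heller, J. Chem. Phys. **75**, 246 (1981).

[2] O. Bohigas, S. Tomsovic, and D. Ullmo, Phys. Rep. **223**, 43 (1993).

[3] S. D. Frischat and E. Doron, Phys. Rev. E **57**, 1421 (1998).

[4] L. A. Bunimovich, Chaos **11**, 802 (2001).

[5] A. H. Barnett and T. Betcke, Chaos **17**, 043125 (2007).

[6] A. Bäcker, R. Ketzmerick, S. Löck, M. Robnik, G. Vidmar, R. Höhmann, U. Kuhl, and H.-J. Stöckmann, Phys. Rev. Lett. **100**, 174103 (2008); arXiv:0801.2833.

[7] A. Bäcker, R. Ketzmerick, and S. Löck, Phys. Rev. E **82**, 056208 (2010); arXiv:1009.0418.

[8] S. P. Gomes, *Percival's conjecture for the Bunimovich mushroom billiard*, arXiv:1504.07332.

[9] E. G. Altmann, A. E. Motter, and H. Kantz, Chaos **15**, 033105 (2005); C. P. Dettmann and O. Georgiou, arXiv:1011.0782.

[10] D. Lafontaine, E. A. Spence, and J. Wunsch, arXiv:1903.12172.

[11] T. Ha-Duong, Jpn. J. Appl. Math. **7**, 489 (1990); S. N. Chandler-Wilde and D. P. Hewett, arXiv:1407.6863.

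[12] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge University Press, 1944), Chaps. VIII, XII, XIII.

[13] J. B. Garnett, *Bounded Analytic Functions* (Academic Press, 1981), Chap. II.

[14] A. Sommerfeld, Math. Ann. **47**, 317 (1896).

[15] H. Feshbach, Ann. Phys. (N.Y.) **5**, 357 (1958).

[16] C. D. Sogge and S. Zelditch, Duke Math. J. **114**, 387 (2002).
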